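\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Ib}{\overline{I}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\title{Instanton-Induced Deep-Inelastic Scattering\\ beyond the Valley}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Deep-inelastic processes induced by small QCD-instantons have cross sections
proportional to $\exp[-4\pi F(x')/\alpha_s]$. Beyond the dipole term, $F$ has
remained undetermined, because the valley action is ambiguous and the incoming
partons rescatter. In a first part, the rescattering is traced to fluctuations
of the complex surface on which the instanton field is singular, and their
correlation function is derived in closed form. In a second part, we obtain the
complete next term,
$F=1-6w+6w^2[7+6\ln(8w)]+\ldots$ with $w=(1-\sqrt{x'})^2/(1+\sqrt{x'})^2$.
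We extend it to two virtual partons and sum the leading and next-to-leading
logarithms of $w$ to all orders. Near threshold, the correction is opposite in
sign to that of the valley.
\end{abstract}

\section{Introduction}

Instantons \cite{bpst} ($I$) induce chirality-violating processes in QCD. In
deep-inelastic scattering (DIS) only small instantons take part, and the rate
becomes calculable \cite{bb,mrs,rs}. This programme, reviewed by Schrempp
\cite{schrempp}, underlies the searches at HERA \cite{h1}. Its central quantity
is the cross section for a quark of virtuality $Q^2$ on a gluon,
\begin{equation}
\sigma^{(I)}_{q'g}\propto\exp\Big[-\frac{4\pi}{\alpha_s}F(x')\Big],\qquad
x'=\frac{Q^2}{Q^2+s},
\label{def}
\end{equation}
where $F$ is identified with the action of the $I\Ib$-valley \cite{valley}.

That identification is justified only for the dipole interaction. In terms of
the conformal separation $\xi$, Balitsky and Braun \cite{bb} established
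$F=1-6/\xi^2+\mathcal O(\ln\xi/\xi^4)$. Two difficulties arise at the next order.
First, the action depends on the choice of valley \cite{bs}. The correct
logarithm of the final-state interaction is known \cite{dpol,bs}, and Diakonov and
Petrov \cite{dp} recovered it from singular solutions of the double well.
Second, the incoming partons rescatter. Mueller \cite{mueller} exponentiated
this effect on shell, with logarithmic accuracy. Recent collider calculations
still multiply the valley result by his factor \cite{kks,lu}. To our knowledge,
no complete term beyond the dipole has been found for DIS.

We determine this term here:
\begin{equation}
\boxed{\,F=1-6w+6w^2\big[\,7+6\ln(8w)\big]+\mathcal O(w^3\ln^2w)\,},\qquad
w=\Big(\frac{1-\sqrt{x'}}{1+\sqrt{x'}}\Big)^2 .
\label{main}
\end{equation}
It holds for any number of colours and light flavours. Section 2 reduces the
effect of the hard partons to a condition on the singularities of the gauge
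field, in the spirit of Landau's method \cite{landau,dp}. Section 3 solves the
resulting problem. Its spherically symmetric part is the one solved in
Ref.~\cite{dp}. The new ingredients are the two non-spherical contributions.
They fix the constant in (\ref{main}), the dependence on a second virtuality,
and all next-to-leading logarithms.

\section{Hard partons and the singularities of the instanton}

\subsection{Instanton-perturbation theory and the valley}

Let the incoming partons have Euclidean momenta $k_1,k_2$, continued to
$k_1^2=Q^2$, $k_2^2=P^2$ and $(k_1+k_2)^2=-s$. DIS is the case $P=0$. We write
$S_0=8\pi^2/g^2=2\pi/\alpha_s$ and let $\alpha_s\to0$ at fixed ratios of these
invariants. Fermion zero modes, determinants and the running of the coupling
then affect only the prefactor of (\ref{def}).

For the most attractive colour orientation, the standard exponent is
\cite{bb,rs}
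\begin{equation}
R\sqrt s-(P+Q)(\rho+\bar\rho)-2S_0\,S(\xi),\qquad
\xi=\frac{R^2+\rho^2+\bar\rho^2}{\rho\bar\rho}\equiv2\cosh T ,
\label{standard}
\end{equation}
with sizes $\rho,\bar\rho$ and distance $R$. Whatever the function $S$, the
saddle point has
\begin{equation}
\rho=\bar\rho,\qquad R=2\rho\,(P+Q)/\sqrt s ,
\label{saddle}
\end{equation}
and the first two terms cancel there. With $w=\ee^{-2T}$, the valley
\cite{valley,kks} gives
\begin{equation}
F_{\rm valley}=1-6w+(36T-30)\,w^2+\ldots\;.
\label{valley}
\end{equation}
At the saddle point $\rho Q\sim S_0w$. A quantum correction of relative size
$\alpha_s\rho^2Q^2\sim S_0w^2$ therefore competes with the last term of
(\ref{valley}).

\subsection{The singular surface}

An instanton centred at $z$ is singular on the complex surface
$\Sigma:\ (x-z)^2+\rho^2=0$, and so are the quark zero modes. At large momentum, a
Fourier transform is governed by the point of $\Sigma$ where $k\cdot x$ is
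stationary. This point is $x=z+\ii\rho k/|k|$, and it yields the form factor
$\exp(\ii k\cdot z-\rho|k|)$ in (\ref{standard}). For an on-shell leg it moves to
null infinity, where $\Sigma$ appears as the pole of the radiation field.

Consider now fluctuations at a small distance $t$ from $\Sigma$. In the gauge
$A_t=0$, the matrix $M_{ai}=gA^a_i$ obeys
$M''=M\,{\rm tr}(M^{\rm T}M)-MM^{\rm T}M$ to leading order in $t$. The instanton is
the Nahm pole $M=\mathbf 1/t$. A perturbation $m$ satisfies
\begin{equation}
t^2m''=2\,({\rm tr}\,m)\,\mathbf 1+m-m^{\rm T}.
\end{equation}
Its powers of $t$ are $-2,3$ for the trace, $-1,2$ for the antisymmetric part,
and $0,1$ for the rest. The colour doublets of SU($N_c$) likewise have no power
below $-1$. Only the mode $t^{-2}$ is more singular than the background, and it is
a displacement $t\to t-\varphi$ of $\Sigma$.

The leading singularity of a hard leg is thus
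\begin{equation}
(t-\varphi)^{-\nu}\propto\int dj\;j^{\nu-1}\,\ee^{-j(t-\varphi)} .
\end{equation}
The Fourier transform selects $j\sim\rho|k|\sim1/\alpha_s$, so $j\varphi$ has to be
kept in the exponent together with the action. The other modes are not
multiplied by $j$ and contribute to the prefactor. The nature of the parton enters
only through the prefactor as well.

Each $j$ is a Lagrange multiplier which places one point on the singular surface.
In position space, the exponent $W$ of the cross section is therefore the
stationary value of minus the action, under the condition that $\Sigma_I$ passes
through $x_1,x_2$ and $\Sigma_{\Ib}$ through $\bar x_1,\bar x_2$. No valley has to
be chosen.

\subsection{The concentric frame}

The function $W$ is conformally invariant. Write $x=\ee^\tau m$ with $m^2=1$, and
use the radial frame of Ref.~\cite{hr},
\begin{equation}
x_{1,2}=\pm\,\ii\,\ee^{-T/2}\,n,\qquad
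\bar x_{1,2}=\pm\,\ii\,\ee^{T/2}\,\bar n,\qquad n\cdot\bar n=\cosh\theta .
\end{equation}
This configuration is symmetric under $x\to-x$ and under an inversion that
exchanges $I$ and $\Ib$. The pair is therefore concentric, and the four
multipliers have a common magnitude $\En/2$. Let the two surfaces be
$\tau=-T/2+\ii\pi/2+\varphi(m)$ and $\tau=T/2+\ii\pi/2+\bar\varphi(m)$. Then
\begin{equation}
W=\mathop{\rm ext}_{A,\;\En}\Big\{-S[A]+\frac{\En}{2}
\big[\bar\varphi(\bar n)+\bar\varphi(-\bar n)-\varphi(n)-\varphi(-n)\big]\Big\}.
\label{W}
\end{equation}
The surfaces are related by $\tau\to-\tau^*$, as they must be for an amplitude and
its complex conjugate. Other branches of the continuation change the amplitude
by a phase at our accuracy, and the phase drops out of the cross section.

If $W$ depends on $T$ alone, the Fourier transform leads back to (\ref{saddle}).
In the original frame, $x_i=z+\ii\rho k_i/|k_i|$ and
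$\bar x_i=\bar z-\ii\rho k_i/|k_i|$, with $k_1+k_2=\ii\sqrt s\,e_4$ and
$\bar z-z=Re_4$. Setting $D=\rho^2[s+(P+Q)^2]/(PQ)$, one finds
\begin{gather}
(x_1-x_2)^2=(\bar x_1-\bar x_2)^2=-D,\qquad
(x_i-\bar x_i)^2=\frac{4P^2Q^2}{s\,k_i^2}\,D,\nonumber\\
(x_1-\bar x_2)^2=(x_2-\bar x_1)^2=\Big(1+2\,\frac{P^2+Q^2}{s}\Big)D .
\end{gather}
The square roots of the two cross ratios are $4PQ/s$ and $1+2(P^2+Q^2)/s$. In the
concentric frame they are $(\cosh T\mp\cosh\theta)/2$. Hence
\begin{equation}
\sinh\frac T2=\frac{Q+P}{\sqrt s},\qquad
\sinh\frac\theta2=\frac{Q-P}{\sqrt s},\qquad b\equiv\ee^{\theta-T}\le1 .
\label{kin}
\end{equation}
The Fourier phases cancel, so $F=-W/2S_0$. A $\theta$-dependent term of order
$S_0w^2$ in $W$ may simply be evaluated at (\ref{kin}), since the shift of the
saddle point costs only $\mathcal O(S_0w^3)$. In DIS, $x_2$ and $\bar x_2$ are null
separated, which enforces $b=1$. There $\tanh(T/2)=\sqrt{x'}$, and $w$ takes the
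value given in (\ref{main}).

\subsection{Fluctuations of the singular surface}

We need the tree-level correlator of $\varphi$ for one instanton, here centred at
$\tau=0$. Consider the ansatz \cite{cfw}
\begin{equation}
gA^a_\mu=-\eta^a_{\mu\nu}\,\partial_\nu\ln\Phi .
\label{ansatz}
\end{equation}
The self-dual half of the field strength has the action
$S_+=(3/4g^2)\int d^4x\,(\Box\Phi/\Phi)^2$, and $S=2S_+-S_0$ for unit topological
charge. The Yang--Mills equations hold if $\Box\Phi/\Phi^3$ is constant. The
instanton is $\Phi_0=2/(1+x^2)$, and $\Phi_0^2dx^2$ is the metric of the unit
sphere $S^4$.

For $\Phi=\Phi_0\ee^{u}$ one has
$\Box\Phi/\Phi=-\Phi_0^2\,[2-\Delta u-(\nabla u)^2]$, with $\Delta$ the Laplacian
on $S^4$. Therefore
\begin{equation}
S=S_0+\frac{3}{2g^2}\int_{S^4}u\,\Delta(\Delta+4)\,u+\ldots,\qquad
\chi\equiv\frac{\delta\mathcal L_+}{4\mathcal L_+}=-\frac14\Delta u ,
\label{quad}
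\end{equation}
where $\mathcal L_+$ is the gauge-invariant density of $S_+$. Close to $\Sigma$ we
have $\mathcal L_+\propto(t-\varphi)^{-4}$, so that
$\varphi=\lim_{t\to0}t\chi$.

The restriction to (\ref{ansatz}) loses nothing. The instanton is
SO(5)-invariant \cite{jr}, and the scalar $\chi$ couples only to fluctuations in
the symmetric traceless representations of SO(5). These contain only the SO(4)
representations $(j,j)$. At a given point, the colour-triplet fluctuation
transforms as $(\frac32,\frac12)\oplus(\frac12,\frac12)$. By Frobenius
reciprocity, each non-trivial symmetric traceless representation thus occurs
exactly once. These are the modes of $u$, and the invariant quadratic action does
not mix them with any others.

From (\ref{quad}), at separated points $y,y'\in S^4$,
\begin{equation}
\langle\chi\chi\rangle=\langle u\chi\rangle=\frac{g^2}{12}\,G(Z),\qquad
G=\frac{1}{8\pi^2}\Big[\frac1{1-Z}-3Z\ln(1-Z)-3\Big],
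\label{G}
\end{equation}
with $Z=y\cdot y'$. Here $G$ inverts $-\Delta-4$ away from the five zero modes and
is defined up to a multiple of $Z$. Indeed, $\Delta=(1-Z^2)\partial_Z^2-4Z\partial_Z$
gives $(\Delta+4)G=15Z/8\pi^2$ for $Z\ne1$, which is the zero-mode projector.

In cylinder coordinates $y=(m/\cosh\tau,\tanh\tau)$. Put $\tau'=\ii\pi/2+t'$ and
$m'=n$. Then $Z\simeq(\sinh\tau-\ii\,m\cdot n)/(t'\cosh\tau)$ is large, and only the
logarithm in (\ref{G}) matters:
\begin{equation}
\langle u(\tau,m)\,\varphi(n)\rangle=-\frac1{4S_0}\,
\frac{\sinh\tau-\ii\,m\cdot n}{\cosh\tau}\,\ln(\sinh\tau-\ii\,m\cdot n).
\label{uphi}
\end{equation}
Letting $\tau$ approach $\Sigma$ as well, we arrive at
\begin{equation}
\langle\varphi(m)\,\varphi(n)\rangle=C(m\cdot n),\qquad
C(c)=-\frac1{4S_0}\,(1-c)\ln(1-c).
\label{C}
\end{equation}
Both formulae hold up to spherical harmonics with $l\le1$ on $S^3$. Only these
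depend on the definition of the collective coordinates and on the branch of the
logarithm.

As a check, two legs with $j_i=\rho|k_i|$ acquire the factor
$\exp[j_1j_2\,C(\hat k_1\cdot\hat k_2)]$. Since
$|k_1||k_2|-k_1\cdot k_2=[s+(P+Q)^2]/2$, its on-shell limit is
$\exp[-(\alpha_s/16\pi)\rho^2s\ln s]$ with logarithmic accuracy. This is Mueller's
factor \cite{mueller}, with the coefficient given in Eq.~(2.26) of
Ref.~\cite{kks}.

\section{The exponent beyond the dipole approximation}

In (\ref{W}) we split $\frac12[\varphi(n)+\varphi(-n)]=\varphi_0+\hat\varphi$, and
similarly for $\Ib$. Here $\varphi_0$ is the average over $S^3$, and $\hat\varphi$
contains the even harmonics $l\ge2$. We treat $\varphi_0$ exactly and
$\hat\varphi$ as a perturbation. By spherical symmetry there is no term of first
order in $\hat\varphi$. The second order consists of a term within each instanton
and a term connecting the two.

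\subsection{The spherically symmetric part}

For $gA^a_\mu=\eta^a_{\mu\nu}x_\nu[1+q(\tau)]/x^2$, the action is that of a double
well,
\begin{equation}
S=\frac38S_0\int d\tau\,\big[q'^2+(1-q^2)^2\big].
\end{equation}
The sources couple to the positions of two poles of $q$. The position of a pole
is canonically conjugate to the energy. The energy therefore jumps from $0$ to
$\En$ at the first pole and returns to $0$ at the second. We have thus been led
to the problem solved in Section 2 of Ref.~\cite{dp}, whose solution we recall.

Between the poles,
\begin{equation}
q'^2=(1-q^2)^2-\epsilon^2,\qquad \En=\frac38S_0\,\epsilon^2 .
\end{equation}
The solution is $q=\sqrt{1-\epsilon}\;{\rm sn}(\sqrt{1+\epsilon}\,\tau,k)$, with
$k^2=(1-\epsilon)/(1+\epsilon)$ and a suitable origin of $\tau$. Its poles are
separated by
\begin{equation}
T=\frac{2\,\mathbf K(k)}{\sqrt{1+\epsilon}}
=\Big(1+\frac{3\epsilon^2}{16}\Big)\ln\frac8\epsilon-\frac{5\epsilon^2}{16}+\ldots,
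\label{Teps}
\end{equation}
so that $\epsilon^2=64w\,[1+8(3T-5)w+\ldots]$ and $\En\simeq24S_0w$.

Stationarity of (\ref{W}) gives $dW_0/dT=-\En$, that is $dF_0/dT=3\epsilon^2/16$.
With $F_0(\infty)=1$ this integrates to
\begin{align}
F_0&=\frac12+\frac{\sqrt{1+\epsilon}}2\,\big[\mathbf E(k)-\epsilon\,\mathbf K(k)\big]
+\frac{3\epsilon^2T}{16}\nonumber\\
&=1-6w+(102-72T)\,w^2+\ldots,
\label{F0}
\end{align}
where $\mathbf K$ and $\mathbf E$ are the complete elliptic integrals. The second
line agrees with Eq.~(2.28) of Ref.~\cite{dp}.

\subsection{Rescattering on one instanton}

The instanton and the anti-instanton each contribute
$\frac12\En^2\langle\hat\varphi^2\rangle$ to $W$. By (\ref{C}),
\begin{equation}
\langle\hat\varphi^2\rangle=\tfrac12\big[C(1)+C(-1)\big]-\langle C\rangle_{S^3}.
\end{equation}
The undetermined harmonics $l\le1$ cancel in this combination. We have $C(1)=0$
and $C(-1)=-\ln2/(2S_0)$. The average follows from
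\begin{equation}
\big\langle(1-c)^a\big\rangle_{S^3}
=2^a\,\frac{\Gamma(a+\frac32)\,\Gamma(3)}{\Gamma(\frac32)\,\Gamma(a+3)},
\end{equation}
whose derivative at $a=1$ is $\frac56-\ln2$. The sum of the two contributions is
\begin{equation}
W_{\rm self}=-\frac{\En^2}{4S_0}\Big(2\ln2-\frac56\Big).
\label{self}
\end{equation}

\subsection{Gluons crossing from $I$ to $\Ib$}

One might expect the term connecting $I$ and $\Ib$ to be suppressed by a further
factor $w$. In DIS it is not, because $\theta$ is as large as $T$.

Measure $\tau$ from the centre of $I$. The source $-\En\hat\varphi$ produces the
field $u=-\En\langle u\hat\varphi\rangle$. At large $\tau$ we expand (\ref{uphi})
by means of
\[
(1-v)\ln(1-v)=-v+\sum_{l\ge2}\frac{v^l}{l(l-1)},\qquad
v\simeq2\ii\,\ee^{-\tau}\,m\cdot n .
\]
The highest harmonic in $(2\,m\cdot n)^l$ is the Chebyshev polynomial
$U_l(m\cdot n)$. Keeping the slowest decay in each harmonic, we get
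\begin{equation}
u\simeq\sum_{l=2,4,\ldots}\ee^{-l\tau}\,Y_l(m),\qquad
Y_l=\frac{\En}{4S_0}\,\frac{\ii^{\,l}\,U_l(m\cdot n)}{l(l-1)} .
\label{Y}
\end{equation}
These gluons have the opposite duality to the instanton.

Their propagation can be followed within the ansatz (\ref{ansatz}), which also
contains the spherical background. For $\psi=|x|\Phi$ the field equation reads
\begin{equation}
\psi''+\Delta_{S^3}\psi-\psi+2\psi^3=0 .
\end{equation}
The background has $q=-\psi'/\psi$ and $\psi'^2=\psi^2-\psi^4-\epsilon^2/4$. The
instanton is its maximum, $\psi\simeq1/\cosh\tau$. The anti-instanton is the
following minimum, at $\tau=T$.

In the long region between them,
$\psi\simeq2\ee^{-\kappa\tau}+(\epsilon^2/32)\,\ee^{\kappa\tau}$. Thus $\psi^2$
contains the constant $\epsilon^2/8$, which shifts the decay rates of the
background and of the perturbation
$\delta\psi=2\sum_lY_l\,\ee^{-\mu_l\tau}$:
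\begin{equation}
\kappa=1-\frac{3\epsilon^2}{16},\qquad
\mu_l=l+1-\frac{3\epsilon^2}{8(l+1)} .
\end{equation}
We retain these shifts because they are multiplied by $T$. The other corrections
to the propagation are of relative order $\epsilon^2$ without such a factor.

Near $\Ib$ the cubic term is negligible, and
$\psi\simeq4\ee^{-\kappa T}\cosh(\tau-T)$. The perturbation keeps decaying beyond
$\Ib$, so no reflected wave is needed. The surface $\Sigma_{\Ib}$ is the zero of
$\psi$ at $\tau=T+\ii\pi/2$. It moves by
\begin{equation}
\bar\varphi=-\frac{\delta\psi}{\psi'}
=\frac12\sum_l(-\ii)^l\,Y_l\,\ee^{-(l+\gamma_l)T},\qquad
\gamma_l=\frac{3\epsilon^2}{16}\,\frac{l-1}{l+1} .
\label{gamma}
\end{equation}
Multiplication by the source strength at $\pm\bar n$ gives
\begin{equation}
W_{\rm cross}=\frac{\En^2}{8S_0}\sum_{l=2,4,\ldots}
\frac{U_l(\cosh\theta)\,\ee^{-(l+\gamma_l)T}}{l(l-1)} .
\label{cross}
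\end{equation}
Since $U_l(\cosh\theta)=\sinh[(l+1)\theta]/\sinh\theta$, we may replace
$\ee^{-lT}U_l$ by $b^l$ in the sum, with an error $\mathcal O(w)$. The sum converges
even at $b=1$.

The normalization can be checked without reference to $\Sigma_{\Ib}$. In flat
coordinates with radius $r=\ee^{-\tau}$, the mode $u=r^lY_l$ is harmonic. Its
action in the unit ball is
\[
\frac1{g^2}\int(\partial_\mu\partial_\nu u)^2
=\frac1{4g^2}\int\Box^2u^2=\frac{S_0}2\,l(l^2-1)\,\langle Y_l^2\rangle_{S^3}.
\]
For a harmonic oscillator of frequency $l$, two opposite tails interact with
$4\ee^{-lT}$ times this bilinear form. Using
$\langle U_l(m\cdot n)U_l(m\cdot\bar n)\rangle_{S^3}=U_l(n\cdot\bar n)/(l+1)$, one
recovers (\ref{cross}) at $\gamma_l=0$. So $W_{\rm cross}$ is the usual overlap of
coherent states of final-state gluons.

\subsection{The result and its logarithms}

It remains to estimate what has been left out. Each further insertion of
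$\hat\varphi$ brings a factor $\En/S_0=\mathcal O(w)$.

Large $\theta$ cannot undo this suppression. A gluon of frequency $\omega$ on $S^3$
has SO(4) spins $(\frac\omega2,\frac\omega2-1)$ or the reverse. The background
locks colour to one of these spins, so the two total spins add up to at most
$\omega$. A line between $I$ and $\Ib$ thus grows no faster than
$\ee^{\omega(\theta-T)}\le1$.

Powers of $T$ come from vertices that can slide along the region between $I$ and
$\Ib$, that is, from the anomalous dimension of the exchanged gluon state. This
starts at order $g^2$. The occupation numbers are at most of order $S_0w$, so each
power of $T$ costs a further factor $w$. All omitted terms, including the shifts
of $\En$ and of the Fourier saddle point, are therefore of the form
$w^3(wT)^k$.

Adding (\ref{F0}), (\ref{self}) and (\ref{cross}), we obtain
\begin{equation}
\boxed{\,F=F_0+\Big(\frac{3\epsilon^2}{32}\Big)^2
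\Big[\,4\ln2-\frac53-\sum_{l=2,4,\ldots}\frac{b^l\,\ee^{-\gamma_lT}}{l(l-1)}\Big]\,}
\label{resummed}
\end{equation}
with $T$ and $b$ from (\ref{kin}), $\epsilon(T)$ from (\ref{Teps}), and $\gamma_l$ from
(\ref{gamma}). This expression contains all terms $w^nT^{n-1}$ and $w^nT^{n-2}$.
At order $w^2$ the sum is elementary, and
\begin{multline}
F=1-6w+w^2\Big\{42+144\ln2-72T\\
-18\big[(1+b)\ln(1+b)+(1-b)\ln(1-b)\big]\Big\}+\mathcal O(w^3T^2).
\end{multline}
For an on-shell gluon, $b=1$, the curly bracket is
$42+108\ln2-72T=42+36\ln(8w)$. This is Eq.~(\ref{main}).

\subsection{Region of validity}

The comparison with earlier predictions can be summarized as follows.
\begin{itemize}
\item Rescattering of the incoming partons first enters at order $(1-x')^4$, like
the ambiguity of the valley. Mueller's factor does not account for it in DIS,
where the partons also communicate across the final state through (\ref{cross}).
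\item From (\ref{main}) and (\ref{valley}),
$F-F_{\rm valley}=-108\,w^2\,(T-\ln2-\frac23)+\ldots$. Near threshold the valley
corrects the dipole approximation in the wrong direction and underestimates the
rate.
\item The natural expansion parameter is $\epsilon^2$. It reaches unity, the top of
the barrier of the double well, at $T=\pi/\sqrt2$, or $x'\simeq0.65$. There
$1-6w=0.929$ and $F_{\rm valley}=0.937$, while (\ref{main}) gives $0.923$ and
(\ref{resummed}) gives $0.921$. For $\alpha_s=0.25$, the exponential factor is
about twice that of the valley.
\end{itemize}

These results have the status of semiclassical perturbation theory. They concern
the same saddle point as Refs.~\cite{bb,rs,schrempp}, and the error terms rest on
power counting. The prefactor has not been recalculated. At the cut $x'=0.35$
used at HERA, the leading estimate is $\epsilon^2\simeq64w\simeq4$. Our expansion
does not reach that far, and we offer no new value for the integrated rate, whose
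standard prediction H1 has excluded \cite{h1}. The calculation does show that the
terms missing from the valley are not parametrically small at that cut.

\end{document}
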